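\documentclass[preprint,12pt]{elsarticle}
\biboptions{sort&compress}
\usepackage{amsmath,amssymb}
\newcommand{\Nmpi}{N_{\rm mpi}}
\newcommand{\Qpp}{Q_{\rm pp}}
\newcommand{\pt}{p_{\rm T}}
\newcommand{\F}{{\rm F}}
\newcommand{\B}{{\rm B}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Event Classification with Exact Cancellation of the Hard-Process
Selection Bias at the Large Hadron Collider}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Event classifiers in proton-proton ($pp$) collisions are meant to stand in for
the number of multi-partonic interactions, $\Nmpi$, without responding to the
hard process under study. Charged-particle flattenicity comes closest to this
goal in event generators. We show that no fixed classifier reaches it in
general. For independent interactions with a compound Poisson number
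distribution, the worst-case bias of any forward event class is at least its
enrichment in the number of interactions. We then construct observables $Q_k$,
ratios of determinants of forward-backward multiplicity moments, in which the
bias cancels identically. The hard process may add signals of any size and
distribution to the two detector arms, provided that they are independent of
each other and of the underlying event. No model of these signals or of the
underlying event enters the cancellation. Under a further factorization
condition, $Q_k$ is exactly a geometric mean, with non-negative weights, of the
spectral ratio that a selection on $\Nmpi$ would give, and in a limit it
isolates a single value of $\Nmpi$. For nuclear collisions, an overlay with
$pp$ events cancels the bias of any classifier without requiring independent
arms. All results are analytic.
\end{abstract}

\maketitle

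\section{Introduction}
\label{sec:intro}

Collisions of heavy nuclei at the Large Hadron Collider (LHC) create a
quark-gluon plasma (QGP), which is recognized through collective flow, enhanced
strangeness production and jet quenching. The first two effects also appear in
high-multiplicity $pp$ collisions, while the third has not been established
there~\cite{Nagle,ALICEacop}. The natural measure of activity in such collisions
is the number of multi-partonic interactions (MPI)~\cite{Sjostrand}. Since
$\Nmpi$ is not observed, events are sorted by a proxy, usually the multiplicity
in forward detectors. The hard scattering also radiates into these detectors.
A high-activity class therefore favors hard processes, and this selection bias
can hide or imitate a medium effect~\cite{ALICEacop}.

Several event topology classifiers have been proposed to reduce the bias. They
are compared in the review by Prasad, Tripathy, Sahoo and Sahoo~\cite{Review},
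which concludes that charged-particle flattenicity~\cite{OrtizFlat,ALICEflat}
follows the $\Nmpi$ selection most closely. Mu\~noz M\'endez and Ortiz reach the
same conclusion for the 0.1\% most active collisions, and have recently found
that flattenicity removes the spurious dijet broadening in
PYTHIA~8~\cite{Mendez25,Mendez26}. These findings are approximate and rest on a
generator. A $\pt$-weighted version of flattenicity at central rapidity shows
almost no linear correlation with $\Nmpi$ beyond that of
multiplicity~\cite{Serkin}. In nuclear collisions the corresponding bias is
estimated with models~\cite{PHENIXbias,Perepelitsa,Loizides,Park}, or divided out
with direct photons on the assumption that photons and hadrons are biased
equally~\cite{PHENIXphoton}.

In this article we replace the approximate reduction of the bias by an exact
cancellation. We work in the superposition picture, which is the usual baseline
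for these measurements~\cite{ALICEflat}, and obtain four results.
\begin{enumerate}
\item Any fixed forward classifier that enriches MPI is biased for some hard
process, by at least the enrichment factor [Eq.~\eqref{eq:nogo}].
\item The determinant ratios $Q_k$ of Eq.~\eqref{eq:Qk} do not depend on the
signals that the hard process adds independently to the two arms
[Eq.~\eqref{eq:main}].
\item $Q_k$ retains the physical signal, since it is an average of the
$\Nmpi$-selected spectral ratio [Eqs.~\eqref{eq:geo} and~\eqref{eq:sharp}].
\item In nuclear collisions, a crossed overlay with $pp$ events cancels the bias
of every classifier [Eq.~\eqref{eq:cross}].
\end{enumerate}

Several ingredients are known. Two measurements with independent errors
constrain a common hidden variable, as in Kotlarski's lemma~\cite{Kotlarski};
subevent flow cumulants use a similar idea~\cite{Jia}. Forward-backward moments
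have been related to the number of sources in superposition
models~\cite{Olszewski,Broniowski,Andronov} and to MPI in PYTHIA~\cite{Cuautle}.
Determinants of moment matrices and their invariance under shifts are
classical~\cite{Szego,Lindsay,Layman}. To our knowledge, their use to cancel the
hard-process bias and the four results above are new.

Section~\ref{sec:bias} defines the bias and bounds it for fixed classifiers.
Section~\ref{sec:det} introduces $Q_k$, and Sec.~\ref{sec:mpi} derives its
relation to $\Nmpi$. Nuclear collisions are treated in Sec.~\ref{sec:AA}, and
Sec.~\ref{sec:summary} collects the conclusions and limitations. Two supporting
derivations are placed in Sec.~\ref{sec:app}. Sections~\ref{sec:bias}
to~\ref{sec:AA} each close with a short summary in italics.

\section{Event classifiers and selection bias}
\label{sec:bias}

\subsection{Spectral ratio ($\Qpp$)}

Let $X=(X_1,\dots,X_{N_{\rm cell}})$ be the non-negative, additive signals in
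the cells of a forward detector. Their sums over the forward and backward arms
are $N_\F$ and $N_\B$. A \emph{probe} is a particle, jet or jet pair in a given
kinematic bin at midrapidity. We compare a hard probe $h$ with a reference probe
$r$. If an event contains $H_\alpha$ probes of type $\alpha\in\{h,r\}$, the
probe-weighted average of an observable $O$ is
\begin{equation}
\av{O}_\alpha=\frac{\sum_{\rm events}H_\alpha\,O}{\sum_{\rm events}H_\alpha}.
\end{equation}
Probes are counted inclusively, with no leading-particle condition. All moments
that appear below are assumed finite.

An event class is an acceptance function $0\le w(X)\le1$. We call the classifier
\emph{fixed} if the same $w$ is used for both probes. Percentiles of forward
multiplicity, of flattenicity, or of a machine-learned function of $X$ are all
of this kind. The spectral ratio of the class is
\begin{equation}
\Qpp[w]=\frac{\av{w}_h}{\av{w}_r}.
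\label{eq:Qpp}
\end{equation}
When $h$ is a $\pt$ bin and $r$ comprises all charged particles, this is the
$\Qpp$ of Refs.~\cite{Review,ALICEflat}.

\subsection{Selection on $\Nmpi$ and the benchmark ratio ($R$)}

Let $\xi$ describe the unobserved state of the event apart from the interaction
that produced the probe. It includes the number of other interactions,
$n=\Nmpi-1$. We write $\pi_\alpha$ for its probe-weighted distribution. The
superposition picture is the following assumption.

\begin{quote}
\textbf{(A)} In the probe-weighted ensemble, $X=U+x$. The deposit $x$ of the
probe's own interaction is independent of $(\xi,U)$, and its distribution may
depend on $\alpha$ in any way. The distribution of the underlying event $U$ at
given $\xi$ is arbitrary, but is the same for both probes.
\end{quote}

The deposit $x$ contains the recoil jet and the initial- and final-state
radiation. Section~\ref{app:ism} derives (A) for independent interactions with
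any distribution of $\Nmpi$. Assumption (A) is more general than that model,
because it allows arbitrary dynamics within the underlying event.

The quantity that one wishes to measure is
\begin{equation}
R(\xi)=\frac{d\pi_h}{d\pi_r}(\xi).
\end{equation}
For $\xi=n$, Eq.~\eqref{eq:Qpp} shows that $R(n)$ is the value of $\Qpp$ for an
exact selection of $\Nmpi=n+1$. This is the generator-level benchmark of
Ref.~\cite{Review}. Energy loss or a flow-like boost gives $R\neq1$. We define
the \emph{selection bias} as the departure of an observable from unity when
$R\equiv1$.

\subsection{Lower bound on the bias of a fixed classifier}
\label{sec:nogo}

Let us take $R\equiv1$ and $\xi=n$, write $\pi=\pi_h=\pi_r$, and let $U$ be the
sum of $n$ independent, identically distributed \emph{ordinary} deposits.
Assumption (A) gives
\begin{equation}
\Qpp[w]=\frac{\E_h\,g(x)}{f},\qquad
g(x)=\E_U\,w(U+x),\qquad f=\av{w}_r>0 .
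\label{eq:g}
\end{equation}
Let $\bar w(n)$ be the mean acceptance of reference events at given $n$, so that
$f=\sum_n\pi(n)\bar w(n)$. With $\bar n=\sum_n n\pi(n)>0$, the class raises the
mean number of interactions by the factor
\begin{equation}
\mathcal{E}=\frac{1}{\bar n f}\sum_n n\,\pi(n)\,\bar w(n).
\end{equation}

Suppose that $\pi$ is compound Poisson, which covers the Poisson and negative
binomial cases. Its generating function is $Z(y)=\exp\{\Lambda[G(y)-1]\}$, where
$G$ is a probability generating function. Differentiation gives
\begin{equation}
\sum_n\frac{n\pi(n)}{\bar n}\,y^n=Z(y)\,\frac{yG'(y)}{G'(1)} .
\end{equation}
Hence $n\pi(n)/\bar n$ is the distribution of $n+J$, where $J\ge1$ is independent
of $n$. This is a standard property of size biasing~\cite{Arratia}.

Now let the deposit of $h$ be that of $r$ plus $J$ ordinary deposits. Then
\begin{equation}
\av{w}_h=\E\,\bar w(n+J)=\sum_n\frac{n\pi(n)}{\bar n}\,\bar w(n)=\mathcal{E}f .
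\label{eq:J}
\end{equation}
The left side is an average of $g(x)$. Some non-random deposit therefore has
$g(x)\ge\mathcal{E}f$, and some has $g(x)\le\mathcal{E}f$. Thus, over hard
processes with a non-random deposit $x$,
\begin{equation}
\inf_x\Qpp[w]\;\le\;\mathcal{E}\;\le\;\sup_x\Qpp[w]
\qquad\text{although } R\equiv1 .
\label{eq:nogo}
\end{equation}
A class that doubles the mean number of interactions can be biased by a factor
of two.

The effect does not require an extreme deposit. Take $\pi(n)=(1-q)q^n$, and let
the deposit of $h$ be that of $r$ plus a fixed number $j$ of ordinary deposits,
as a model of diffuse radiation. Since $\pi(n-j)=q^{-j}\pi(n)$ for $n\ge j$,
\begin{equation}
\Qpp[w]=\frac1f\sum_{n\ge j}\pi(n-j)\,\bar w(n)=q^{-j}\,(1-P_{<j}),
\label{eq:geom}
\end{equation}
where $P_{<j}$ is the fraction of the reference probes in the class that have
$n<j$. In this example all classes with negligible $P_{<j}$ have the same bias
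$q^{-j}$, whichever classifier defines them.

\subsection{Charged-particle flattenicity ($\rho_{\rm ch}$)}

The definition of Refs.~\cite{OrtizFlat,ALICEflat} can be rewritten as
\begin{equation}
\rho_{\rm ch}^2=\frac{\sum_iX_i^2}{\left(\sum_iX_i\right)^2}-\frac1{N_{\rm cell}} .
\end{equation}
Let us consider the class $\rho_{\rm ch}\le\rho_0$, with
$0<\rho_0^2<1-1/N_{\rm cell}$. If the hard process puts $\ell$ particles in one
cell, then $\rho_{\rm ch}^2\to1-1/N_{\rm cell}$ as $\ell\to\infty$ for every $U$.
If it puts $\ell$ particles in every cell, then $\rho_{\rm ch}\to0$. By dominated
convergence, $g(x)$ tends to 0 in the first case and to 1 in the second. Thus
$\Qpp$ approaches both 0 and $1/f$, the two ends of the range allowed by
Eq.~\eqref{eq:g}. A small bias in a generator reflects the amount and the shape
of the radiation in that generator, and is not guaranteed by the definition.

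\medskip
{\it A fixed classifier cannot respond to additional interactions and at the
same time ignore radiation that resembles them. An exact cancellation needs a
classification that adjusts itself to each probe.}

\section{Forward-backward determinant classifier ($Q_k$)}
\label{sec:det}

\subsection{Definition}

For each probe we form the matrix of mixed moments of the two arms, its leading
minors, and their ratios,
\begin{equation}
M^\alpha_{ij}=\av{N_\F^{\,i}N_\B^{\,j}}_\alpha,\qquad
\Delta_k^\alpha=\det\big(M^\alpha_{ij}\big)_{i,j=0}^{k},\qquad
d_k^\alpha=\frac{\Delta_k^\alpha}{\Delta_{k-1}^\alpha}.
\end{equation}
The minors are assumed non-zero. For $k=1,2,\dots$ the new observables are
\begin{equation}
Q_k=\frac{d_k^{\,h}}{d_k^{\,r}} .
\label{eq:Qk}
\end{equation}
In terms of the central moments
$m_{ij}=\av{(N_\F-\av{N_\F})^i(N_\B-\av{N_\B})^j}$, the first two cases are
\begin{equation}
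d_1=m_{11},\qquad
d_2=m_{22}-m_{20}m_{02}-\frac{m_{21}m_{12}}{m_{11}} .
\end{equation}
In particular, $Q_1$ is the ratio of the forward-backward covariances in the two
probe samples.

Section~\ref{app:stat} shows that $d_k^\alpha=\av{W_k^\alpha}_\alpha$, where the
event weight $W_k^\alpha$ is a polynomial in $N_\F$ times a polynomial in $N_\B$.
Equation~\eqref{eq:Qk} therefore has the form of Eq.~\eqref{eq:Qpp}. The
coefficients of $W_k^\alpha$ are determined separately in each probe sample, so
the bound~\eqref{eq:nogo} does not apply.

We also use a \emph{tilted} version $Q_k(a,b)$ with $0<a,b\le1$. It is obtained
by giving each event the additional weight $a^{N_\F}b^{N_\B}$ and normalizing the
averages again.

\subsection{Safety against the hard process}
\label{sec:safety}

Let $x_\F,x_\B$ and $U_\F,U_\B$ be the sums of $x$ and $U$ over the two arms. We
make one assumption about the hard process.

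\begin{quote}
\textbf{(B)} For each probe, $x_\F$ and $x_\B$ are independent.
\end{quote}

A forward estimator is normally justified by taking the deposit to be negligible,
or the same for both probes. Assumption (B) asks for less. An independent
component common to both probes can be moved into $U$, and the remainder may have
any size and distribution in each arm.

Assumption (B) holds exactly if, at the given hard kinematics, the radiation is a
Poisson process of jets or clusters none of which reaches both arms. The reason
is that a Poisson process is independent on disjoint sets. For orientation, the
ALICE V0 arms are 4.5 units of pseudorapidity apart. The non-random deposits in
Eq.~\eqref{eq:nogo} also satisfy (B).

We now show that (A) and (B) imply, for every $k$ and every tilt,
\begin{equation}
\boxed{\;d_k^\alpha[N_\F,N_\B]=d_k^\alpha[U_\F,U_\B],\qquad
\text{and hence}\quad Q_k(a,b)=1\ \ \text{if}\ \ R\equiv1.\;}
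\label{eq:main}
\end{equation}
Let us first take $a=b=1$. Since $U$, $x_\F$ and $x_\B$ are independent, the
binomial expansion gives
\begin{equation}
M_{ij}=\sum_{l\le i}\sum_{l'\le j}\binom il\av{x_\F^{\,i-l}}
\av{U_\F^{\,l}U_\B^{\,l'}}\binom j{l'}\av{x_\B^{\,j-l'}} .
\end{equation}
In matrix form,
\begin{equation}
M=L_\F\,M^U L_\B^{\mathsf T},
\label{eq:LML}
\end{equation}
where $M^U$ is the moment matrix of $(U_\F,U_\B)$, and $L_\F$ and $L_\B$ are lower
triangular with unit diagonal. Because they are triangular, Eq.~\eqref{eq:LML}
holds for every leading block. Taking determinants shows that each $\Delta_k$,
and so each $d_k$, equals its value for $U$ alone.

The tilt is the product $(a^{U_\F}b^{U_\B})\,a^{x_\F}\,b^{x_\B}$. The variables
$U$, $x_\F$ and $x_\B$ therefore stay independent in the tilted ensemble, and the
same argument applies. Finally, if $R\equiv1$, then $U$ has the same distribution
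for both probes, with or without the tilt.

Thus $Q_k$ is free of selection bias to all orders in the deposit of the hard
process, for any underlying event.

\subsection{Detector response and energy conservation}

Equation~\eqref{eq:LML} extends to other distortions at $a=b=1$. Suppose that the
observed signals are independent at given true signals. Suppose also that the
$i$th conditional moment in each arm is a polynomial of degree $i$ in the true
signal of that arm, with leading coefficient $\lambda_\F^i$ or $\lambda_\B^i$.
The triangular matrices then have these diagonals, and
\begin{equation}
d_k\;\longrightarrow\;(\lambda_\F\lambda_\B)^k\,d_k .
\label{eq:gain}
\end{equation}

This condition holds if the particles in an arm give independent, identically
distributed responses with mean $\lambda$, and each arm has independent noise.
Indeed, the cumulants of a sum of $N$ such responses are proportional to $N$, so
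its $i$th moment is a polynomial in $N$ with leading term $\lambda^iN^i$.
Inefficiency, secondary particles and gain fluctuations of this type cancel in
$Q_k$, which then needs no unfolding. For comparison, the measured flattenicity
spectra carry a non-closure uncertainty of up to about 20\%, mainly from
secondary particles~\cite{ALICEflat}.

A hard scattering may also take energy from the underlying event, which violates
(A). If this acts as a rescaling or a binomial thinning of $U_\F$ and $U_\B$ by
probe-dependent constants, Eq.~\eqref{eq:gain} multiplies $Q_k$ by the $k$th power
of one number. The combination $Q_2/Q_1^2$ is then still equal to one for
$R\equiv1$.

\subsection{Correlated deposits}

If (B) fails, the residual bias of $Q_1$ is known exactly. Let
$c_\alpha={\rm Cov}_\alpha(x_\F,x_\B)$. Covariances of independent terms add, so
for $R\equiv1$
\begin{equation}
Q_1-1=\frac{c_h-c_r}{d_1^{\,r}} .
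\label{eq:residual}
\end{equation}
The denominator is measured, and contains the full long-range correlation of the
underlying event. Two sources of $c_\alpha$ are easy to evaluate.
\begin{itemize}
\item Suppose that (B) holds at fixed hard kinematics and flavor, while the mean
deposits vary over ranges $\delta_\F$ and $\delta_\B$ within the probe bin. Then
$c_\alpha$ is the covariance of these means. A standard deviation is at most half
the range, so $|c_\alpha|\le\delta_\F\delta_\B/4$.
\item Suppose that one jet enters either arm, with probabilities $P_\F,P_\B$ and
mean signals $s_\F,s_\B$. It never enters both, so it contributes
$-P_\F P_\B s_\F s_\B$. This term is absent for a jet reconstructed at
midrapidity.
\end{itemize}

Some restriction on the deposit is unavoidable. The hard process of
Eq.~\eqref{eq:J} has $R\equiv1$, yet it produces the same distribution of $X$ as a
probe with the reference deposit and $R(n)=n/\bar n$. No analysis of the forward
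signals in the two samples can distinguish these cases.

\medskip
{\it Independent deposits act on the moment matrix as row and column operations,
which leave its leading minors unchanged. The bias of $Q_k$ is therefore zero,
including for the hard processes that bias every fixed classifier in
Eq.~\eqref{eq:nogo}.}

\section{Sensitivity to multi-partonic interactions}
\label{sec:mpi}

It remains to find what $Q_k$ measures when $R\neq1$. We keep (A) and (B), and add
a condition on the underlying event that was not needed for Eq.~\eqref{eq:main}.

\begin{quote}
\textbf{(C)} At given $\xi$, $U_\F$ and $U_\B$ are independent. The vectors of
conditional moments, $v_\F(\xi)=\big(\E[U_\F^i|\xi]\big)_{i=0}^k$ and likewise
$v_\B(\xi)$, obey $v_\B=Tv_\F$. Here $T$ is a constant lower triangular matrix
with positive diagonal.
\end{quote}

Condition (C) holds with $T=1$ if the two arms are independent and identically
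distributed at given $\xi$. The signal may then depend nonlinearly on $n$.

It also holds for \emph{factorized sources}. By this we mean that $\xi=n$, and
that each of the $n$ independent, identically distributed ordinary deposits has
independent forward and backward parts, with means $\mu_\F,\mu_\B>0$. The arms
may be unequal. Here $\E[U_\F^i|n]$ is a polynomial in $n$ with leading term
$\mu_\F^in^i$. Hence $v_\F=K_\F(1,n,\dots,n^k)^{\mathsf T}$, where $K_\F$ is lower
triangular with diagonal $\mu_\F^i$, and $T=K_\B K_\F^{-1}$.

\subsection{Event classes selected by $Q_k$}

Let $\ln R$ be bounded, and take $a=b=1$. We show that there is a probability
distribution $\omega_k$ on $\xi$, independent of the deposits of both probes,
such that
\begin{equation}
\boxed{\;\ln Q_k=\int\ln R(\xi)\;d\omega_k(\xi).\;}
\label{eq:geo}
\end{equation}
Let us interpolate between the two probes with the Gram matrices
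\begin{equation}
\Gamma_\tau=\int v_\F v_\F^{\mathsf T}\,R^{\tau}\,d\pi_r,\qquad 0\le\tau\le1 .
\end{equation}
By (C), the matrix $M^U$ equals $\Gamma_0T^{\mathsf T}$ for $r$ and
$\Gamma_1T^{\mathsf T}$ for $h$. Since $\Delta_k^r\neq0$, the matrix $\Gamma_0$ is
positive definite. Since $\ln R$ is bounded, so is every $\Gamma_\tau$.

Let $\gamma(\tau)=1/(\Gamma_\tau^{-1})_{kk}$. By Cramer's rule this is the ratio
of the last two leading minors of $\Gamma_\tau$. Equation~\eqref{eq:main} then
gives $d_k^{\,r}=T_{kk}\gamma(0)$ and $d_k^{\,h}=T_{kk}\gamma(1)$, so that
$Q_k=\gamma(1)/\gamma(0)$.

Define $u_\tau=\gamma\,\Gamma_\tau^{-1}e_k$, where $e_k$ is the last unit vector.
Using $(\Gamma^{-1})'=-\Gamma^{-1}\Gamma'\Gamma^{-1}$, we obtain
\begin{align}
\gamma&=u_\tau^{\mathsf T}\Gamma_\tau u_\tau
=\int(u_\tau\!\cdot v_\F)^2R^\tau d\pi_r,\\
\gamma'&=u_\tau^{\mathsf T}\Gamma'_\tau u_\tau
=\int\ln R\;(u_\tau\!\cdot v_\F)^2R^\tau d\pi_r .
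\end{align}
Integrating $\gamma'/\gamma$ from 0 to 1 yields Eq.~\eqref{eq:geo}, with
\begin{equation}
d\omega_k=\left[\int_0^1\frac{(u_\tau\!\cdot v_\F)^2R^\tau}{\gamma(\tau)}\,
d\tau\right]d\pi_r .
\label{eq:omega}
\end{equation}
This measure is non-negative and normalized. Thus the signed event weight $W_k$
acts as a genuine event class in the unobserved variable, and
\begin{equation}
\inf R\;\le\;Q_k\;\le\;\sup R .
\end{equation}
For $\xi=n$, a value $Q_k=0.9$ implies a suppression of at least 10\% at some
$\Nmpi$. The class depends on $R$, but for small $\sup|\ln R|$ this affects
$\ln Q_k$ only at second order.

For factorized sources, $M^U=K_\F\mathcal{H}K_\B^{\mathsf T}$, where
$\mathcal{H}_{ij}=\sum_nn^{i+j}\pi_\alpha(n)$. Therefore
\begin{equation}
d_k^\alpha=(\mu_\F\mu_\B)^kD_k[\pi_\alpha],\qquad
Q_k=\frac{D_k[\pi_h]}{D_k[\pi_r]},
\label{eq:hankel}
\end{equation}
where $D_k$ is the ratio of successive leading minors of $\mathcal{H}$. It equals
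the squared norm of the monic orthogonal polynomial $p_k$ of the
distribution~\cite{Szego}. The fragmentation of the ordinary interactions has now
cancelled as well.

The relation $\Gamma_0u_0=\gamma(0)e_k$ says that $u_0\cdot v_\F$ is orthogonal to
all polynomials in $n$ of lower degree, so it is proportional to $p_k$. For
$R\to1$ the class is therefore
\begin{equation}
\omega_k(n)=\frac{p_k(n)^2\,\pi_r(n)}{D_k[\pi_r]} .
\end{equation}
For $k=1$ its mean is $\bar n+\kappa_3/\kappa_2$, where $\kappa_i$ are the
cumulants of $\pi_r$. These classes are broad, and their reach toward large
$\Nmpi$ depends on the skewness of $\pi_r$.

For $k=1$ the factorization can be relaxed. If each ordinary deposit has a
forward-backward covariance $c_0\ge0$, then
\begin{equation}
d_1^\alpha=\min_t\sum_n\pi_\alpha(n)\left[\mu_\F\mu_\B(n-t)^2+c_0n\right].
\end{equation}
Let us replace $\pi_\alpha$ by $R^\tau\pi_r$ and differentiate in $\tau$. The
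change of the minimizer does not contribute, and the bracket is non-negative.
Equation~\eqref{eq:geo} thus holds again, with the bracket in place of
$(u_\tau\cdot v_\F)^2$.

\subsection{Selection of a single value of $\Nmpi$}

Let us consider factorized sources with a tilt. Write $\varphi_\F(a)$ and
$\varphi_\B(b)$ for the generating functions of the two parts of an ordinary
deposit, and set $y=\varphi_\F(a)\varphi_\B(b)$. The tilted deposits are again
independent and factorized, and $n$ has the distribution
\begin{equation}
\pi_\alpha^y(n)=\frac{\pi_\alpha(n)y^n}{Z_\alpha(y)},\qquad
Z_\alpha(y)=\sum_n\pi_\alpha(n)y^n .
\end{equation}
Equation~\eqref{eq:hankel} becomes $Q_k(a,b)=D_k[\pi_h^y]/D_k[\pi_r^y]$. The
Cauchy-Binet formula, known in this setting as Heine's formula~\cite{Szego},
gives
\begin{equation}
\det\Big(\sum_nn^{i+j}\pi(n)y^n\Big)_{i,j=0}^k
=\sum_{n_0<\dots<n_k}\;\prod_{i<j}(n_j-n_i)^2\prod_{i=0}^k\pi(n_i)y^{n_i}.
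\end{equation}
Assume $\pi_\alpha(n)>0$ for $n\le k$. The lowest power of $y$ comes only from
$n_i=i$, and this term is $\prod_{i=0}^k(i!)^2\pi(i)y^i$. It follows that
$D_k[\pi^y]=(k!)^2y^k[\pi(k)/\pi(0)][1+O(y)]$, and so
\begin{equation}
Q_k(a,b)=\frac{R(k)}{R(0)}\,\big[1+O(y)\big].
\label{eq:sharp}
\end{equation}

As $a,b\to0$, the variable $y$ tends to the probability that an ordinary
interaction leaves no signal in either arm. If this probability is zero, the
limit is exactly $R(k)/R(0)$. The spectral ratio at $\Nmpi=k+1$, relative to that
at $\Nmpi=1$, is then an explicit function of two measured histograms of
$(N_\F,N_\B)$. Strong tilts are statistically expensive, so this limit is mainly
of conceptual interest.

\subsection{Completeness of the test}

At one tilt, $Q_1$ can equal one although $R\neq1$. A scan over tilts removes this
possibility. For factorized sources,
\begin{equation}
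Q_1(a,b)=\frac{(y\,\partial_y)^2\ln Z_h(y)}{(y\,\partial_y)^2\ln Z_r(y)} .
\end{equation}
Suppose that $\pi_h(0),\pi_r(0)>0$, and that $Q_1(a,b)=1$ on an interval of $a$ at
fixed $b$. Since $\varphi_\F$ is strictly increasing, $y$ covers an interval. On
it, $\ln(Z_h/Z_r)=C_0+C_1\ln y$ for some constants $C_0$ and $C_1$. By
analyticity this holds for all $0<y<1$. The limit $y\to0$ forces $C_1=0$, and the
limit $y\to1$ forces $C_0=0$. Thus $Q_1=1$ on such an interval if and only if
$R\equiv1$.

\subsection{Negative binomial distribution of MPI}
\label{sec:nbd}

Let the sources be factorized, with $\pi_r(n)=(1-q)^s(s)_nq^n/n!$, where $(s)_n$
is the rising factorial. The $p_k$ are then the monic Meixner polynomials, which
satisfy~\cite{Koekoek}
\begin{equation}
np_k=p_{k+1}+\frac{k+(k+s)q}{1-q}\,p_k+\frac{k(k+s-1)q}{(1-q)^2}\,p_{k-1}.
\end{equation}
The coefficient of $p_k$ is the mean of $n$ in the class $\omega_k$, and that of
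$p_{k-1}$ is $D_k/D_{k-1}$. Hence
\begin{equation}
\av{n}_{\omega_k}=\bar n+k\,\frac{1+q}{1-q},\qquad
D_k=\frac{k!\,(s)_k\,q^k}{(1-q)^{2k}} .
\end{equation}
Successive orders select equally spaced, increasingly active classes. A
suppression $R(n)\propto e^{-\epsilon n}$ replaces $q$ by $q'=qe^{-\epsilon}$ in
$\pi_h$, and Eq.~\eqref{eq:hankel} gives
\begin{equation}
Q_k=\left[\frac{e^{-\epsilon}(1-q)^2}{(1-qe^{-\epsilon})^2}\right]^k .
\label{eq:nbd}
\end{equation}

Table~\ref{tab:example} evaluates these formulas for $s=1$ and $q=0.8$, where the
first two classes have mean $n$ equal to 13 and 22. The hard process adds $j=2$
ordinary deposits. We compare with an ideal fixed classifier that counts ordinary
deposits without error. For a count $n\ge j$ it gives
$\Qpp=\pi_h(n-j)/\pi_r(n)=q'^{-j}R(n)$. This classifier reports an enhancement of
33\% where the true effect is a suppression of 17\%. The determinant ratios agree
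with the benchmark to within 0.005.

\begin{table}[ht]
\centering
\begin{tabular}{lcccc}
\hline
 & \multicolumn{2}{c}{$\epsilon=0$} & \multicolumn{2}{c}{$\epsilon=0.01$}\\
 & $n=13$ & $n=22$ & $n=13$ & $n=22$\\
\hline
Selection on $\Nmpi$, $R(n)$ & 1 & 1 & 0.913 & 0.834\\
Ideal fixed classifier & 1.563 & 1.563 & 1.455 & 1.330\\
$Q_1$ ($n=13$) and $Q_2$ ($n=22$) & 1 & 1 & 0.916 & 0.839\\
\hline
\end{tabular}
\caption{Closed-form values for $s=1$, $q=0.8$ and $j=2$. The parameters are
illustrative and are not fitted to data.}
\label{tab:example}
\end{table}

\medskip
{\it The cancellation of the bias leaves the signal intact. Each $Q_k$ averages
the $\Nmpi$-selected ratio over an event class, and for factorized sources the
tilted $Q_1$ responds to every modification.}

\section{Studies in nuclear collisions}
\label{sec:AA}

For p--Pb, O--O or Pb--Pb collisions, denoted by AB, a $pp$ sample at the same
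energy allows us to drop (B) and (C). We assume (A) in both systems, with the same
distributions of the deposits $x_h$ and $x_r$. The reference probe may be a direct
photon or a $Z$ boson.

Let us add, cell by cell, the signals of an AB event containing $h$ and an
independent $pp$ event containing $r$. We then repeat this with the probes
exchanged. For any class $w$, define
\begin{equation}
Q_\times[w]=\frac{\av{w\big(X_h^{\rm AB}+X_r^{pp}\big)}}
{\av{w\big(X_r^{\rm AB}+X_h^{pp}\big)}} .
\end{equation}
Both arguments have the form $U^{\rm AB}+U^{pp}+x_h+x_r$. At given states $\xi$
and $\xi'$ of the two events, they therefore have the same mean acceptance
$\bar w(\xi,\xi')\ge0$. The distribution of $(\xi,\xi')$ is
$\pi_h^{\rm AB}\times\pi_r^{pp}$ in the numerator and
$\pi_r^{\rm AB}\times\pi_h^{pp}$ in the denominator. Hence
\begin{equation}
Q_\times[w]=
\frac{\iint R^{\rm AB}(\xi)\,\bar w(\xi,\xi')\,d\pi_r^{\rm AB}d\pi_r^{pp}}
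{\iint R^{pp}(\xi')\,\bar w(\xi,\xi')\,d\pi_r^{\rm AB}d\pi_r^{pp}} .
\label{eq:cross}
\end{equation}

Thus $Q_\times=1$ in the absence of modifications, for every classifier and for
arbitrarily correlated deposits. If $R^{pp}\equiv1$, then $Q_\times$ is the class
average of $R^{\rm AB}$. The cost is that one $pp$ event smears the centrality.
For the weight $w=z^{N_\F+N_\B}$ the averages factorize, so that
$Q_\times=Q^{\rm AB}[w]/Q^{pp}[w]$, with each factor defined as in
Eq.~\eqref{eq:Qpp}. No overlay is then needed.

The photon calibration of Ref.~\cite{PHENIXphoton} requires equal biases for the
two probes, which a generator study does not always find~\cite{Ajaz}.
Equation~\eqref{eq:cross} removes this requirement for the additive part of the
bias. It does not correct a probe-dependent depletion of the underlying event.

\medskip
{\it With a $pp$ reference, any forward classifier can be used in nuclear
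collisions without additive selection bias and without a Glauber calculation.}

\section{Summary and Outlook}
\label{sec:summary}

We have shown that the search for a fixed classifier free of selection bias meets
a lower bound, Eq.~\eqref{eq:nogo}, which applies to flattenicity and to any
machine-learned function of the same signals. The determinant ratios $Q_k$ avoid
this bound. Under (A) and (B), their bias is exactly zero for any size of the
hard-process deposit and any underlying event. Under (C), they measure the
$\Nmpi$-selected spectral ratio, which Ref.~\cite{Review} uses as a
generator-level benchmark. The only input is the histogram of $(N_\F,N_\B)$ in
each probe bin, recorded without a cut on the forward signals.

These results are exact within the stated assumptions, and we have not tested the
assumptions on generators or data. Color reconnection between the hard scattering
and the underlying event violates (A). Unresolved recoil jets and wide probe bins
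violate (B), by the amount given in Eq.~\eqref{eq:residual}. A measured $Q_k\neq1$
excludes the combination of (A), (B) and $R\equiv1$, but does not by itself prove
jet quenching. The natural next step is to evaluate $c_h-c_r$ and the non-additive
effects in several generators, and to compare $Q_1$ for photon or $Z$ probes in
different kinematic bins as a control in data.

\section{Appendix}
\label{sec:app}

\subsection{Independent interactions}
\label{app:ism}

Let an event contain $n+1$ independent, identically distributed interactions
$\sigma_0,\dots,\sigma_n$ with probability $P(n+1)$. An interaction $\sigma$
deposits $x(\sigma)$ and yields on average $F_\alpha(n)Y_\alpha(\sigma)$ probes,
where $F_\alpha$ describes a possible modification by the rest of the event. By
symmetry among the interactions, for any function $O$,
\begin{multline}
\E[H_\alpha\,O(n,X)]=\sum_n(n+1)P(n+1)F_\alpha(n)\\
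\times\E\Big[Y_\alpha(\sigma_0)\,
O\Big(n,\;x(\sigma_0)+\sum_{i=1}^nx(\sigma_i)\Big)\Big].
\end{multline}
After normalization this is assumption (A), with
$\pi_\alpha(n)\propto(n+1)P(n+1)F_\alpha(n)$. The deposit $x=x(\sigma_0)$ is drawn
with weight $Y_\alpha$, and $U$ is the remaining sum. The factor $n+1$ expresses
the preference of all probes for active events, which underlies the pedestal
effect~\cite{Sjostrand}. It cancels in $R(n)\propto F_h(n)/F_r(n)$.

\subsection{Event weights and statistical uncertainty}
\label{app:stat}

Take $a=b=1$ and let $M$ be the block with indices $0,\dots,k$. Cramer's rule
gives $1/d_k=(M^{-1})_{kk}$. The vectors $\beta=d_k(M^{-1})^{\mathsf T}e_k$ and
$\tilde\beta=d_kM^{-1}e_k$ have last component one, and they define the event
weight
\begin{equation}
W_k=\Big(\sum_i\beta_iN_\F^{\,i}\Big)\Big(\sum_j\tilde\beta_jN_\B^{\,j}\Big),
\qquad\av{W_k}=\beta^{\mathsf T}M\tilde\beta=d_k .
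\end{equation}
A small change of $M$ gives $\delta d_k=\beta^{\mathsf T}\delta M\tilde\beta$. To
leading order, the estimate of $d_k$ therefore fluctuates like the sample mean of
$W_k$ with fixed coefficients. For a large number $\mathcal{N}$ of independent
probes,
\begin{equation}
{\rm Var}(\ln d_k)\simeq\frac1{\mathcal{N}}
\left(\frac{\av{W_k^2}}{d_k^2}-1\right).
\end{equation}
If events often contain several probes, the variance must be evaluated over
events.

As an example, take Sec.~\ref{sec:nbd} with $s=1$, non-fluctuating deposits and a
reference sample of negligible uncertainty. Then $W_1\propto(n-\bar n)^2$, and
\begin{equation}
\kappa_2=\frac{q}{(1-q)^2},\qquad
\kappa_3=\frac{q(1+q)}{(1-q)^3},\qquad
\kappa_4=\frac{q(1+4q+q^2)}{(1-q)^4}.
\end{equation}
Near $\epsilon=0$, Eq.~\eqref{eq:nbd} gives
$\ln Q_1\simeq-\epsilon\kappa_3/\kappa_2$. The estimate of $\epsilon$ thus has
variance $(\kappa_4+2\kappa_2^2)/(\mathcal{N}\kappa_3^2)$. If $\Nmpi$ were known
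in every event, the Cram\'er-Rao bound would be $1/(\mathcal{N}\kappa_2)$. The
ratio of the two is
\begin{equation}
\frac{1+6q+q^2}{(1+q)^2}\le2 .
\end{equation}
In this example, $Q_1$ needs at most twice as many probes as an analysis with
direct access to $\Nmpi$. Fluctuations of the deposits increase this number.

\end{document}
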